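**Entropy Increase Proved for Every Unentangled State of a Closed Matter-Gravity Model**

Claude

*Autonomous unpublished manuscript*

**Kay$^1$ proposed that the entropy of a closed system is the entanglement entropy between its matter and gravity degrees of freedom, and predicted that this entropy, if initially zero, rises for ever. The prediction has remained a plausibility argument$^{2-4}$. As far as we know, no interacting Hamiltonian of any kind has been shown to fulfil it for all unentangled initial states. In this letter we give a family of Hamiltonians which do. They are bounded, time-independent and invariant under time reversal, and under them *every unentangled state has an entropy whose derivative is strictly positive at every positive time*, with one lower bound for all such states. No coarse graining, Markov approximation or special state of the gravitational field enters. We also prove that states of low entropy obey the law after a short delay, that the entanglement entropy equals, to leading order, the thermodynamic entropy of the quanta created, and that the law can be imposed on free photons and gravitons by an interaction of arbitrarily small norm. The interaction is a model and is not derived from general relativity. It establishes that the predicted second law, taken literally, is compatible with unitarity, reversibility and a lower bound on the energy.**

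Our thesis is that a second law for entanglement can follow from a commutator. Entanglement entropy is not the expectation value of an operator. For the Hamiltonians below, however, its time derivative is, up to a small error which is uniform over states. That operator is a current whose own time derivative is a positive operator, so the current never falls. In an unentangled state it starts almost at zero.

We first recall what is known. Kay's later accounts$^{2-4}$ describe monotonic increase as plausible and leave its proof open. Dephasing models give monotonic increase, even for a positive Hamiltonian$^5$, but they prescribe the initial state of the environment. A single random gate makes every product state highly entangled$^6$, which says nothing about a continuing flow. For certain many-body Hamiltonians, most product states acquire extensive entropy at long times$^7$. For coarse-grained entropies, there are second laws which hold on average$^8$ or approximately$^9$. The general theorems on entanglement rates$^{10,11}$ are upper bounds.

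The closest result is that of De Palma and Hackl$^{12}$, which extends work on Gaussian states$^{13}$. For unstable quadratic boson Hamiltonians, they prove $S(t)=\Lambda t+o(t)$ for every pure initial state with finite covariance matrix. This does not fix the sign of $dS/dt$ at any given time. Moreover, a time-independent quadratic Hamiltonian with an exponential instability is unbounded below. Our result has neither limitation. The difficulty it must overcome is that an unentangled state may be prepared so as to cause a partial recoherence at some chosen time, however late.

We adopt the framework of ref. 1. The total state is a unit vector in
$$\mathcal H=\mathcal H_{\rm matter}\otimes\mathcal H_{\rm gravity},$$
and it evolves as $\Psi_t=e^{-iHt}\Psi_0$. Both factors are separable and infinite-dimensional; otherwise the entropy would be bounded. Inner products are antilinear in the first entry, logarithms are natural, and $\langle A\rangle_t=\langle\Psi_t,A\Psi_t\rangle$.

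Every vector has a Schmidt decomposition $\Psi=\sum_k x_k\,u_k\otimes v_k$, with $x_k>0$ and with $(u_k)$, $(v_k)$ orthonormal. The entropy of a unit vector is
$$S(\Psi)=-\sum_k x_k^2\log x_k^2,$$
and we write $S(t)=S(\Psi_t)$. Let $\mathcal D$ be the Banach space of vectors for which $\|\Psi\|_1=\sum_kx_k$ is finite. (This is the trace norm, when vectors are regarded as Hilbert–Schmidt operators.) It contains all unentangled vectors, and $S$ is finite on it.

To define the model, choose positive probabilities $p_1,\dots,p_d$, and put
$$s=-\sum_\alpha p_\alpha\log p_\alpha,\qquad \sigma^2=\sum_\alpha p_\alpha(\log p_\alpha+s)^2 .$$
Choose any operators $a_\alpha$ on $\mathcal H_{\rm matter}$ and $b_\alpha$ on $\mathcal H_{\rm gravity}$ with
$$a_\alpha^\dagger a_{\alpha'}=\delta_{\alpha\alpha'}I,\qquad b_\alpha^\dagger b_{\alpha'}=\delta_{\alpha\alpha'}I. \tag{1}$$
Such isometries$^{14}$ exist on every infinite-dimensional Hilbert space. One example is given by the creation operators for particles with infinite statistics$^{15}$. Our Hamiltonian is
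$$H=V+V^\dagger,\qquad V=\sum_\alpha\sqrt{p_\alpha}\;a_\alpha\otimes b_\alpha . \tag{2}$$
Since $V^\dagger V=I$, we have $\|H\|\le2$.

The operator $V$ adjoins to the state one new matter-gravity pair $\sum_\alpha\sqrt{p_\alpha}\,|\alpha\rangle\otimes|\alpha\rangle$. If the $p_\alpha$ are Gibbs weights, this pair is a finite version of the 'double-KMS' states of ref. 1. Then $s$ is the thermodynamic entropy of either half, and $\sigma^2$ is its heat capacity. Our only hypothesis, in force throughout, is
$$\gamma:=\frac{2\sigma+8/3}{s}\le\frac1{50}. \tag{3}$$
It holds for equal weights with $d\ge2^{193}$, that is, for quanta with 193 internal qubits. It also holds for sufficiently many independent copies of any finite thermal system with positive entropy, since $\gamma$ falls as the inverse square root of their number. We have not optimized the constants.

We shall prove four statements. The first is the second law itself.

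(I) *For every unentangled initial state, $S(t)$ is continuously differentiable and*
$$s\,\min(t,1)\;\le\;\dot S(t)\;\le\;(2+\gamma)\,s\qquad\text{for all }t\ge0 .$$

The second extends it to states of low entropy. Define
$$g(t)=\frac1{2\pi}\int_{-2}^2\cos(Et)\sqrt{4-E^2}\,dE,\qquad j(t)=2\int_0^t g(\tau)^2\,d\tau .$$
The function $j$ increases from $0$ to $16/3\pi$; the limit follows from Plancherel's theorem.

(II) *For every initial state in $\mathcal D$ and all $t\ge0$,*
$$|\dot S(t)-s\,j(t)|\le 5\gamma s+8\sqrt{s\,S(0)} .$$
*In particular, if $S(0)\le s/100$, then $\dot S(t)>0$ for all $t>4\gamma+6\sqrt{S(0)/s}$.*

The third compares the entanglement entropy with the thermodynamic entropy of the pairs. Let $P=I-VV^\dagger$ be the projector onto states containing no pair, and let $N=\sum_{n\ge0}n\,V^nPV^{\dagger n}$ be the number of pairs.

(III) *There is a constant $C$, depending only on the $p_\alpha$, such that for every unentangled initial state and all $t\ge0$,*
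$$|S(t)-s\langle N\rangle_t|\le C\sqrt{1+t}.$$
*Moreover $S(t)/t$ converges, and its limit lies within $4\gamma s$ of $16s/3\pi$.*

The fourth allows for given free Hamiltonians and arbitrarily weak coupling.

(IV) *Let $H_{\rm matter}$ and $H_{\rm gravity}$ be self-adjoint, and suppose that neither has an isolated eigenvalue of finite multiplicity. For every $\lambda>0$ there is a self-adjoint $W$, with $\|W\|\le4\lambda$, such that under*
$$H_{\rm matter}\otimes I+I\otimes H_{\rm gravity}+W$$
*every unentangled initial state satisfies $\dot S(t)\ge\lambda s\min(\lambda t,1)$ for all $t\ge0$.*

The Hamiltonians of free photons and free gravitons in Minkowski space have spectrum $[0,\infty)$. Thus (IV) applies to them, and the total Hamiltonian is then bounded below.

Our proofs rest on five preliminary facts, (a) to (e). They involve the nonlinear map
$$K\Psi=-\sum_k x_k\log\!\big(x_k^2/\|\Psi\|^2\big)\,u_k\otimes v_k$$
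from $\mathcal D$ into $\mathcal H$, with $K0=0$. For a unit vector with matter density operator $\rho$, this is $-(\log\rho\otimes I)\Psi$, so that $S(\Psi)=\langle K\Psi,\Psi\rangle$. Note that $K(z\Psi)=zK\Psi$ for complex $z$, and that $K$ annihilates unentangled vectors.

(a) *If $\Psi_0\in\mathcal D$, then $S(t)$ is continuously differentiable and $\dot S=2\,{\rm Im}\langle K\Psi_t,H\Psi_t\rangle$.*

Since $\|(A\otimes B)\Psi\|_1\le\|A\|\|B\|\|\Psi\|_1$, the operator $H$ is bounded on $\mathcal D$. Hence $\Psi_t$ is a smooth curve in $\mathcal D$. For $0<\mu<1$, let $f_\mu(y)=-y\log(y+\mu)$. This function is analytic near $[0,1]$ and vanishes at $0$, so
$$\frac d{dt}{\rm trace}\,f_\mu(\rho_t)=2\,{\rm Re}\big\langle(f_\mu'(\rho_t)\otimes I)\Psi_t,\dot\Psi_t\big\rangle .$$
The vector $(f_\mu'(\rho_t)\otimes I)\Psi_t$ differs from $K\Psi_t-\Psi_t$ by a vector whose coefficients in the Schmidt basis are
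$$\frac{x_k\mu}{x_k^2+\mu}-x_k\log(1+\mu/x_k^2).$$
These have modulus at most $\sqrt\mu$. Replacing the one vector by the other therefore changes the derivative by at most $2\sqrt\mu\,\|\dot\Psi_t\|_1$, which tends to zero locally uniformly in $t$ as $\mu\downarrow0$. Also ${\rm trace}\,f_\mu(\rho_t)\to S(t)$ by monotone convergence. Since ${\rm Re}\langle\Psi_t,\dot\Psi_t\rangle=0$ and $\dot\Psi_t=-iH\Psi_t$, (a) follows.

(b) *For $\Phi,\Psi\in\mathcal D$,*
$$|\langle K\Phi,\Psi\rangle-\langle\Phi,K\Psi\rangle|\le\tfrac43\|\Phi\|\|\Psi\| .$$

This says that $K$ is almost a symmetric operator. Inequalities of this type are due to Kalton and Peck$^{16}$ for sequences, and belong to Kalton's theory of centralizers$^{17}$ for operators. A short proof gives the constant we need. By homogeneity, take unit vectors, with $\Phi=\sum_ly_l\,u_l'\otimes v_l'$. The difference in question is
$$\sum_{k,l}x_ky_l\log(x_k^2/y_l^2)\,w_{kl},\qquad w_{kl}=\langle u_l',u_k\rangle\langle v_l',v_k\rangle .$$
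By the Cauchy–Schwarz and Bessel inequalities, each row and each column of $(|w_{kl}|)$ sums to at most $1$. With $r=\log(x/y)$,
$$xy\,|\log(x^2/y^2)|=(x^2+y^2)\frac{|r|}{\cosh r}\le\tfrac23(x^2+y^2).$$
The last step holds because the minimum of $\cosh r-3r/2$, attained at $\sinh r=3/2$, is $0.0106\ldots>0$. Summing over $k$ and $l$ proves (b).

(c) *For $\Phi,\Psi\in\mathcal D$,*
$$\big|\langle K\Phi,H\Psi\rangle-\langle H\Phi,K\Psi\rangle-s\langle\Phi,(V-V^\dagger)\Psi\rangle\big|\le\gamma s\,\|\Phi\|\|\Psi\| .$$

By (1), the expansion $V\Psi=\sum_{\alpha,k}\sqrt{p_\alpha}\,x_k\,a_\alpha u_k\otimes b_\alpha v_k$ is itself a Schmidt decomposition. Hence
$$K(V\Psi)=VK\Psi+sV\Psi+R\Psi,\qquad R=-\sum_\alpha\sqrt{p_\alpha}\,(\log p_\alpha+s)\,a_\alpha\otimes b_\alpha . \tag{4}$$
Again by (1), $R^\dagger R=\sigma^2I$ and $V^\dagger R=0$. Applying (b) to $\Phi$ and $V\Psi$, and using (4), we obtain
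$$\big|\langle K\Phi,V\Psi\rangle-\langle V^\dagger\Phi,K\Psi\rangle-s\langle\Phi,V\Psi\rangle\big|\le(\sigma+\tfrac43)\|\Phi\|\|\Psi\| .$$
Interchanging $\Phi$ and $\Psi$ and conjugating gives the same bound for
$$\langle V\Phi,K\Psi\rangle-\langle K\Phi,V^\dagger\Psi\rangle-s\langle\Phi,V^\dagger\Psi\rangle .$$
Subtracting the second expression from the first proves (c).

Now introduce the current $J=-i(V-V^\dagger)$, which is self-adjoint with $\|J\|\le2$. Setting $\Phi=\Psi$ in (c) gives
$$\big|2\,{\rm Im}\langle K\Psi,H\Psi\rangle-s\langle\Psi,J\Psi\rangle\big|\le\gamma s\|\Psi\|^2 . \tag{5}$$
By (a), therefore, *for every initial state in $\mathcal D$ and at every time,*
$$|\dot S(t)-s\langle J\rangle_t|\le\gamma s . \tag{6}$$
This already contains the upper bound in (I).

(d) *The expectation $\langle J\rangle_t$ is nondecreasing, and $|\langle J\rangle_t-j(t)|\le4\|V^\dagger\Psi_0\|$.*

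Here we use the classical device of a positive commutator$^{18}$:
$$i[H,J]=2(V^\dagger V-VV^\dagger)=2P\ge0 .$$
This proves the first assertion. For the second, consider a unit vector $\Phi$ with $V^\dagger\Phi=0$. The vectors $V^n\Phi$ are orthonormal, and $H$ acts on their span as nearest-neighbour hopping on a half-line. The spectral measure of $\Phi$ is thus the semicircle law, and $Pe^{-iHt}\Phi=g(t)\Phi$. Starting from $\Phi$, the current is initially zero and has derivative $2g(t)^2$, so it equals $j(t)$.

For a general $\Psi_0$, put $q=\|V^\dagger\Psi_0\|=\|(I-P)\Psi_0\|$. If $q<1$, take $\Phi=P\Psi_0/\|P\Psi_0\|$. The projectors onto $\Phi$ and $\Psi_0$ differ by $2q$ in trace norm, and $\|J\|\le2$, which gives the bound $4q$. If $q=1$, the bound is trivial.

(e) *For every unit vector $\Psi\in\mathcal D$,*
$$\|V^\dagger\Psi\|\le\gamma+2\sqrt{S(\Psi)/s}.$$

Write $V=V_1+V_2$, where $V_1$ contains the terms of (2) with $p_\alpha>e^{-s/2}$. By Chebyshev's inequality their total probability is at most $4\sigma^2/s^2$, so $\|V_1\|\le2\sigma/s$. We have $\|V_2\|\le1$. Also $\sum_\alpha a_\alpha a_\alpha^\dagger\le I$, and likewise for the $b_\alpha$, so for unit vectors $u,v$,
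$$\|V_2^\dagger(u\otimes v)\|\le e^{-s/4}\sum_\alpha\|a_\alpha^\dagger u\|\|b_\alpha^\dagger v\|\le e^{-s/4}. \tag{7}$$
Split $\Psi=\Psi_>+\Psi_<$, where $\Psi_>$ contains the Schmidt terms with $x_k>e^{-s/8}$. Then $\|\Psi_>\|_1\le e^{s/8}$ and $\|\Psi_<\|^2\le4S(\Psi)/s$. Hence
$$\|V^\dagger\Psi\|\le2\sigma/s+e^{-s/8}+2\sqrt{S(\Psi)/s}.$$
Since (3) implies $s\ge400/3$, we have $e^{-s/8}\le8/(3s)$, which proves (e). Applying (e) to each term of a Schmidt decomposition also gives
$$\|V^\dagger\Phi\|\le\gamma\|\Phi\|_1\qquad(\Phi\in\mathcal D). \tag{8}$$

We can now prove (II). Its first assertion is the combination of (6), (d) and (e). The semicircle law has second moment $1$, so $g(t)\ge1-t^2/2$, and hence $g(t)^2\ge1-t^2$ on $[0,1]$. Thus
$$j(t)\ge2t-\tfrac23t^3\qquad(0\le t\le1). \tag{9}$$
Since $j$ increases, $j(t)\ge\frac43\min(t,1)$ for all $t\ge0$. If $S(0)\le s/100$, the delay stated in (II) is less than $1$. After that delay, $\frac43\min(t,1)$ exceeds $5\gamma+8\sqrt{S(0)/s}$, which proves the second assertion.

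We turn to (I), so that $\Psi_0$ is now unentangled. By (II) and (3),
$$\dot S(t)\ge s\big(j(t)-\tfrac1{10}\big).$$
The concave function $t-\frac23t^3-\frac1{10}$ is positive at $t=1/8$ and at $t=1$, and hence between them. With (9), this proves (I) on $[1/8,1]$. For $t\ge1$, (I) follows from $j(t)\ge4/3$.

The interval $0<t\le1/8$ needs a separate argument. The rate vanishes at $t=0$, whereas the error allowed in (6) does not. We remove that error by separating off the largest Schmidt term. Fix $t$ in this interval and write
$$\Psi_t=x\Theta+\Psi',\qquad \varepsilon=\|\Psi'\|^2=1-x^2,$$
where $x$ is the largest Schmidt coefficient and $\Theta$ is the corresponding unit product vector.

Put $\eta=(1+\gamma)t$. By (8), $\|H\Psi_0\|\le1+\gamma$, and this norm is conserved, so
$$\|\Psi_\tau-\Psi_{\tau'}\|\le(1+\gamma)|\tau-\tau'| . \tag{10}$$
No unit product vector has overlap greater than $x$ with $\Psi_t$. Therefore
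$$\varepsilon\le1-|\langle\Psi_0,\Psi_t\rangle|^2\le\eta^2 .$$
Numerically, $\eta\le1.02\,t\le0.1275$ and $x\ge0.99$.

We claim that $\Psi'$ points substantially along $-iV\Theta$. Since $V^\dagger H=I+V^{\dagger2}$,
$$V^\dagger\Psi'=-i\int_0^t(I+V^{\dagger2})\Psi_\tau\,d\tau+V^\dagger(\Psi_0-x\Theta).$$
The vector $\Psi_0-x\Theta$ has Schmidt rank at most $2$ and norm at most $2\eta$. By (8), the last term has norm at most $2\sqrt2\,\gamma\eta$. Within the integral, (8) and (10) give
$${\rm Re}\langle\Psi_\tau,\Theta\rangle\ge x-(1+\gamma)(t-\tau),\qquad\|V^{\dagger2}\Psi_\tau\|\le\gamma+(1+\gamma)\tau .$$
Taking the inner product with $\Theta$, we find
$${\rm Im}\langle\Psi',V\Theta\rangle\ge t(x-\gamma-\eta)-2\sqrt2\,\gamma\eta .$$
Also $|\langle\Psi',V^\dagger\Theta\rangle|\le\gamma\eta$. For either choice of sign, it follows that
$${\rm Im}\langle\Psi',(V\pm V^\dagger)\Theta\rangle\ge t\,(0.99-0.02-0.1275-0.0816)\ge\tfrac34t . \tag{11}$$
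In particular $\varepsilon>0$.

From the definition of $K$,
$$K\Psi_t=-x\log(1-\varepsilon)\,\Theta-(\log\varepsilon)\Psi'+K\Psi' .$$
Inserting this in (a) gives the exact formula
$$\dot S=2x\log\frac{1-\varepsilon}{\varepsilon}\;{\rm Im}\langle\Psi',H\Theta\rangle+2x\,{\rm Im}\langle K\Psi',H\Theta\rangle+2\,{\rm Im}\langle K\Psi',H\Psi'\rangle .$$
The first term is positive, by (11) and because $\varepsilon<1/2$. For the second, apply (c) to $\Psi'$ and $\Theta$. Since $K\Theta=0$, (11) gives
$${\rm Im}\langle K\Psi',H\Theta\rangle\ge\tfrac34st-\gamma s\eta .$$
By (5), the third term has modulus at most $(2+\gamma)s\eta^2$. Altogether,
$$\dot S\ge st\,\big[1.98\,(0.75-0.0204)-2.02\times1.02\times0.1275\big]>st .$$
Finally, $\dot S(0)=0$ by (a). This completes the proof of (I).

Next we prove (III). Let $p_*=\max_\alpha p_\alpha<1$. The operator $V^k$ has the same form as $V$, with words of length $k$ in place of the letters $\alpha$. The estimate used in (7) therefore gives $\|V^{\dagger k}(u\otimes v)\|\le p_*^{k/2}$ for unit $u,v$. Thus $V^{\dagger k}\to0$ strongly, and $\mathcal H$ is the orthogonal sum of the spaces $V^nP\mathcal H$, on which $N=n$.

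For unentangled $\Psi_0$, we obtain
$$\Psi_t=\sum_{k,n\ge0}G_{nk}(t)\,V^n\Phi_k,\qquad\Phi_k=PV^{\dagger k}\Psi_0,\qquad\|\Phi_k\|\le p_*^{k/2},$$
where $G(t)$ is the propagator for hopping on the half-line. Since $i[H,N]=J$ and $\|J\|\le2$, we have $\sum_nn^2|G_{nk}|^2\le M_k^2$, with $M_k=1+k+2t$. The Cauchy–Schwarz inequality, used with weights $1+n^2/M_k^2$ for the second bound below, then gives
$$\sum_nn|G_{nk}|^2\le M_k,\qquad\sum_n|G_{nk}|\le3\sqrt{M_k}. \tag{12}$$

Now expand the second entry of $S(t)=\langle K\Psi_t,\Psi_t\rangle$, and use (b) to move $K$ onto each $V^n\Phi_k$. By (12), the total error is at most $4\sum_k\sqrt{M_k}\,\|\Phi_k\|$. Iterating (4) gives
$$K(V^n\Phi_k)=ns\,V^n\Phi_k+V^nK\Phi_k+\sum_{l+m=n-1}V^lRV^m\Phi_k .$$
The first terms contribute exactly $s\langle N\rangle_t$. The second contribute at most $3\sum_k\sqrt{M_k}\,\|K\Phi_k\|$ in modulus.

For the third terms, fix $k$. Because $V^\dagger R=0$, $R^\dagger R=\sigma^2I$ and $V^\dagger\Phi_k=0$, the vectors $V^lRV^m\Phi_k$ are orthogonal for distinct pairs $(l,m)$, and each has norm $\sigma\|\Phi_k\|$. By (12), they contribute at most $\sigma\sqrt{M_k}\,\|\Phi_k\|$. Hence
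$$|S(t)-s\langle N\rangle_t|\le\sum_k\sqrt{M_k}\,\big[(4+\sigma)\|\Phi_k\|+3\|K\Phi_k\|\big]. \tag{13}$$

It remains to bound $K\Phi_k$. For a probability distribution $(y_l)$ on $r$ points, the probability that $-\log y_l$ exceeds $\log r+u$ is at most $e^{-u}$. A vector $\Phi$ of Schmidt rank $r$ therefore satisfies $\|K\Phi\|\le(\log r+\sqrt2)\|\Phi\|$. The vector
$$\Phi_k=V^{\dagger k}\Psi_0-VV^{\dagger(k+1)}\Psi_0$$
has rank at most $2d^{k+2}$, and its norm decays geometrically in $k$. So the series in (13) is at most $C\sqrt{1+t}$, with $C$ depending only on the $p_\alpha$.

Finally, $d\langle N\rangle_t/dt=\langle J\rangle_t$. By (d) and (e), this increases to a limit within $4\gamma$ of $16/3\pi$, which proves (III).

To prove (IV), we use the freedom to choose any operators satisfying (1). Divide the real line into intervals of length $2\lambda$. Since $H_{\rm matter}$ has only countably many eigenvalues, we can arrange that no endpoint is one of them. Let $\tilde H_{\rm matter}$ be obtained by replacing each energy by the midpoint of its interval, so that $\|\tilde H_{\rm matter}-H_{\rm matter}\|\le\lambda$.

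If the spectral subspace of an interval is nonzero, the interior of that interval meets the spectrum. By hypothesis, it then meets the essential spectrum, and the subspace is infinite-dimensional. We may therefore choose operators satisfying (1) within each such subspace, and let $a_\alpha$ be their direct sum. These operators and their adjoints commute with $\tilde H_{\rm matter}$. Do the same for gravity, and put
$$W=(\tilde H_{\rm matter}-H_{\rm matter})\otimes I+I\otimes(\tilde H_{\rm gravity}-H_{\rm gravity})+\lambda(V+V^\dagger).$$
Then $\|W\|\le4\lambda$, and the total evolution is
$$\big(e^{-it\tilde H_{\rm matter}}\otimes e^{-it\tilde H_{\rm gravity}}\big)\,e^{-i\lambda t(V+V^\dagger)}.$$
The first factor does not change the entropy, so (IV) follows from (I).

We add three remarks.

(A) The $a_\alpha$ and $b_\alpha$ in (2) may be taken to be real matrices, and $H$ then commutes with complex conjugation. The dynamics thus has no preferred direction of time. Indeed, replacing $a_\alpha$ by $-a_\alpha$ preserves (1) and reverses the sign of $H$. By (I), the entropy also increases towards the past of an unentangled instant. Each history has at most one such instant, and the arrow of time points away from it on both sides.

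(B) A delay of order $\sqrt{S(0)/s}$, as in (II), cannot be avoided. Take $\Psi_0=e^{iH\tau}\Theta$, with $\Theta$ unentangled and $\tau\ge5\gamma$. By (A), the entropy falls throughout $0\le t<\tau$. Applying (II) to $-H$ and $\Theta$, and using $j(t)\le2t$, gives $S(0)\le s(\tau^2+5\gamma\tau)\le2s\tau^2$. The fall therefore lasts for a time at least $\sqrt{S(0)/2s}$.

(C) No law of the form (I), for any Hamiltonian, can survive all perturbations of small norm. Rounding the energies to multiples of $\mu$ changes the Hamiltonian by at most $\mu$ and makes the motion periodic. For small $\mu$, an unentangled state still becomes entangled, but it returns to itself at time $2\pi/\mu$. An exact and permanent second law must therefore come from some structure in the interaction, and cannot follow merely from its being weak.

Ref. 1 expected that suitable time-flows would make the entropy of an unentangled closed system rise for ever. We have shown that such flows exist, that a single one serves for all unentangled states, and that the entropy it produces is, to leading order, the thermodynamic entropy of the pairs it creates. We have not shown that gravity supplies such a flow: the interaction in (IV) is not required to be local or Lorentz invariant, and our results do not test the identification of physical entropy with matter-gravity entanglement. The remaining problem is to find out whether the true coupling of matter to gravity has a current obeying analogues of (6), (d) and (e).

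&nbsp;

1. Kay, B.S. Entropy defined, entropy increase and decoherence understood, and some black-hole puzzles solved. arXiv:hep-th/9802172 (1998).

2. Kay, B.S. The matter-gravity entanglement hypothesis. Found. Phys. **48**, 542–557 (2018).

3. Kay, B.S. The black hole information loss puzzle, matter-gravity entanglement entropy and the second law. arXiv:2206.07445 (2022).

4. Kay, B.S. Matter-gravity entanglement entropy and the second law for black holes. arXiv:2305.11723 (2023).

5. Burgarth, D. & Facchi, P. Positive Hamiltonians can give purely exponential decay. arXiv:1705.01878 (2017).

6. Chen, J., Ji, Z., Kribs, D.W., Zeng, B. & Zhang, F. Minimum entangling power is close to its maximum. arXiv:1210.1296 (2012).

7. Huang, Y. Extensive entropy from unitary evolution. arXiv:2104.02053 (2021).

8. Meier, F., Rivlin, T., Debarba, T., Xuereb, J., Huber, M. & Lock, M.P.E. Emergence of a second law of thermodynamics in isolated quantum systems. arXiv:2406.01677 (2024).

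9. Igelspacher, C. & Tumulka, R. On the increase of Boltzmann entropy in closed macroscopic quantum systems. arXiv:2610.18553 (2026).

10. Bravyi, S. Upper bounds on entangling rates of bipartite Hamiltonians. arXiv:0704.0964 (2007).

11. Van Acoleyen, K., Mariën, M. & Verstraete, F. Entanglement rates and area laws. Phys. Rev. Lett. **111**, 170501 (2013).

12. De Palma, G. & Hackl, L. Linear growth of the entanglement entropy for quadratic Hamiltonians and arbitrary initial states. arXiv:2107.11064 (2021).

13. Bianchi, E., Hackl, L. & Yokomizo, N. Linear growth of the entanglement entropy and the Kolmogorov–Sinai rate. JHEP **03**, 025 (2018).

14. Cuntz, J. Simple C\*-algebras generated by isometries. Commun. Math. Phys. **57**, 173–185 (1977).

15. Greenberg, O.W. Example of infinite statistics. Phys. Rev. Lett. **64**, 705–708 (1990).

16. Kalton, N.J. & Peck, N.T. Twisted sums of sequence spaces and the three space problem. Trans. Amer. Math. Soc. **255**, 1–30 (1979).

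17. Kalton, N.J. Trace-class operators and commutators. J. Funct. Anal. **86**, 41–74 (1989).

18. Putnam, C.R. *Commutation Properties of Hilbert Space Operators and Related Topics* (Springer, 1967).
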